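\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\d{\partial}
\def\les{\lesssim}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\sc#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title[Geometric optics for NLS with a real exponent]{Supercritical geometric optics for nonlinear Schr\"odinger equations with a real exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semi-classical limit for the defocusing Schr\"odinger equation with nonlinearity $|u|^{2\si}u$, for WKB data whose amplitude may vanish. The dimension $n$ and the real number $\si\ge1$ are arbitrary. As long as the limiting Euler flow is Lipschitz, the amplitude of the solution is bounded in $H^s$ for all $s<2\si-1/2$, up to a remainder which is small in $H^1$. No remainder is needed if $\si>(n+3)/4$. The index $2\si-1/2$ is optimal when $\si$ is not an integer. For integer $\si$, all Sobolev norms are bounded, including for complex amplitudes.
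\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation}
We are interested in the limit $\eps\to0$ for
\begin{equation}\label{nls}
i\eps\d_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps=|u^\eps|^{2\si}u^\eps\quad;\quad u^\eps_{\mid t=0}=a_0^\eps e^{i\phi_0/\eps},\qquad x\in\R^n.
\end{equation}
If $a_0^\eps\to a_0$, geometric optics predicts that the fast oscillations of $u^\eps$ are carried by the phase $\phi$ given by
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\d_t\phi+\tfrac12|\nabla\phi|^2+|a|^{2\si}=0&&;\quad\phi_{\mid t=0}=\phi_0,\\
&\d_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi=0&&;\quad a_{\mid t=0}=a_0.
\end{aligned}\right.
\end{equation}
For $(|a|^2,\nabla\phi)$, this is the isentropic Euler system with adiabatic exponent $\si+1$. To justify the prediction, one has to bound
\[
a^\eps:=u^\eps e^{-i\phi/\eps}
\]
in Sobolev spaces, uniformly in $\eps$. The difficulty lies at the zeroes of $a$, which form the vacuum.

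Analytic data were treated by P.~G\'erard \cite{Ge}, and the case $\si=1$ by E.~Grenier \cite{Gr}. For integer $\si\ge2$ and $n\le3$, T.~Alazard and R.~Carles \cite{AC} proved that $a^\eps$ is bounded in $H^k$ for small time. They obtain $k=\si$, except for $\si=2$ and $n\in\{2,3\}$, where $k=1$. For integer $\si$, the modulated energy method \cite{Br,LZ} also gives an $H^1$ bound for weak solutions in any dimension \cite{AC2}. The strongest result we know of is due to D.~Chiron and F.~Rousset \cite{CR}. They bound $a^\eps$ in every $H^s$, in every dimension, for nonlinearities $f(|u|^2)u$ where $f$ is smooth up to the origin, $f'>0$ on $]0,\infty[$, and $f$ vanishes at the origin to finite order. They assume that $a_0$ is real-valued, and use this in their higher order estimates.

All these works require a smooth nonlinearity, which for \eqref{nls} means $\si\in\N$. If $\si\notin\N$, two obstructions appear. First, \eqref{lim} is usually solved through the unknown $a^\si$ of T.~Makino, S.~Ukai and S.~Kawashima \cite{MUK}, which is no longer smooth. Second, \eqref{nls} does not propagate smoothness. B.~Pineau and M.~Taylor \cite{PT} showed that, already for $\eps=1$, some $C_0^\infty$ datum gives rise to no solution in $H^s$ for any $s\ge\max(2\si+7/2,\,n/2-1/\si)$.

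In this paper we treat every real $\si\ge1$, with no condition on the zeroes or on the argument of $a_0$, and we determine the regularity of the amplitude.

\subsection{Main results}
\begin{assumption}\label{ass}
The dimension $n\ge1$ and the real number $\si\ge1$ are arbitrary. The functions $\phi_0$ (real-valued) and $a_0$ (complex-valued) belong to $H^\infty(\R^n)$, and $a_0^\eps=a_0+O(\eps)$ in $H^k$ for every $k$.
\end{assumption}

We call $(\phi,a)$ a \emph{Lipschitz solution} on $[0,T]$ if it solves \eqref{lim} and if $\phi$, $\nabla\phi$ and $a$ are bounded and Lipschitz on $[0,T]\times\R^n$.

\begin{lemma}\label{lem:lim}
Under Assumption~\ref{ass}, there is a maximal time $T^*\in]0,\infty]$ such that \eqref{lim} has a Lipschitz solution on $[0,T]$ for all $T<T^*$. This solution is unique. If $\si\in\N$, it belongs to $C([0,T^*[;H^\infty)$.
\end{lemma}

In view of \cite{PT}, we need weak solutions in high dimension. We construct them by saturation, as in \cite{AC2}. Replace $|u|^{2\si}$ by $\min(|u|^2,K)^\si$ in \eqref{nls}. The nonlinearity is then globally Lipschitz, so there is a unique solution $u^\eps_K\in C(\R;H^2)\cap C^1(\R;L^2)$ (see \cite{CH}). Its mass and energy are conserved. A \emph{weak solution} is any limit of $u_K^\eps$ along a sequence $K\to\infty$, weakly in $H^1$ for each time. Such limits exist and solve \eqref{nls} in the sense of distributions \cite{GV,AC2}. If \eqref{nls} has a bounded solution in $C([0,T];H^1)$, or if it is energy-subcritical, the weak solution is the usual one. We set
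\[
s_\si=2\si-\tfrac12\quad\text{if }\si\notin\N\quad;\quad s_\si=+\infty\quad\text{if }\si\in\N.
\]

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold, and let $T<T^*$ and $1\le s<s_\si$.
\begin{enumerate}
\item There are a constant $C$ and functions $b^\eps$ such that, for all $\eps\in]0,1]$, all $t\in[0,T]$ and every weak solution $u^\eps$,
\[
\|b^\eps(t)\|_{H^s}\le C\quad;\quad\|a^\eps(t)-b^\eps(t)\|_{H^1}\le C\eps^{(s-1)/2}.
\]
In particular, $a^\eps$ is bounded in $L^\infty([0,T];H^1)$.
\item Suppose that $s_\si>n/2+1$, that is, $\si\in\N$ or $\si>(n+3)/4$. Then there is $\eps_0>0$ such that, for $\eps\le\eps_0$, \eqref{nls} has a unique solution in $C([0,T];H^s\cap L^\infty)$, and
\[
\sup_{\eps\in]0,\eps_0]}\big\|u^\eps e^{-i\phi/\eps}\big\|_{L^\infty([0,T];H^s)}<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\si\in\N$, the local theory covers $\eps\in[\eps_0,1]$ after $T$ is decreased, and an $L^\infty$ bound propagates all Sobolev norms. So the second point extends the main theorem of \cite{AC} to all $k$ and all $n$. For pure powers, it also removes the assumption of \cite{CR} that $a_0$ is real.
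\end{remark}

\begin{remark}
If $\si\notin\N$ and $\si\le(n+3)/4$, we obtain the first point only. For $n\le3$, this concerns $1<\si\le5/4$ when $n=2$, and $1<\si\le3/2$ when $n=3$. See \S\ref{sec:open}.
\end{remark}

We also identify the limit of the wave function. It involves the same corrector as in the smooth case \cite{Gr,AC}.

\begin{theorem}\label{conv}
Suppose in addition that $(a_0^\eps-a_0)/\eps\to a_1$ in $L^2$. On the set $\{a\neq0\}$, the system
\begin{equation}\label{corr}
\left\{\begin{aligned}
&\d_t\phi_1+\nabla\phi\cdot\nabla\phi_1+2\si|a|^{2\si-2}\RE(\bar a\,\alpha_1)=0,\\
&\d_t\alpha_1+\nabla\phi\cdot\nabla\alpha_1+\tfrac12\alpha_1\Delta\phi+\nabla\phi_1\cdot\nabla a+\tfrac12a\Delta\phi_1=\tfrac i2\Delta a,
\end{aligned}\right.
\end{equation}
with data $(0,a_1)$, has a unique smooth solution. For $T<T^*$, we have $a^\eps\to ae^{i\phi_1}$ in $H^1$, uniformly on $[0,T]$. If $s_\si>n/2+1$, the convergence holds in $H^s$ for all $s<s_\si$. If $a_0$ is real and $a_1=0$, then $\phi_1=0$.
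\end{theorem}

Neither the index $s_\si$ nor the range $\si\ge1$ can be improved.

\begin{proposition}\label{sharp}
Let $\phi_0=0$, and let $a_0^\eps=a_0\in C_0^\infty(\R^n;\R)$ be equal to $x_1$ near the origin.
\begin{enumerate}
\item If $\si>1$ is not an integer, then for all $t\in]0,T^*[$, we have $a(t)\notin H^{s_\si}$ and $\|a^\eps(t)\|_{H^{s_\si}}\to\infty$ as $\eps\to0$. Both points of Theorem~\ref{main} fail for $s=s_\si$.
\item If $0<\si<1$, then \eqref{lim} has no Lipschitz solution on any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{proposition}

\subsection{Scheme of the proof}
We attach to $a_0$ a length $r(x)$ over which it varies by a bounded factor; for $a_0=x_1$, we have $r\approx|x_1|$. This is a slowly varying metric in the sense of \cite{Ho}. Since $\si\ge1$, the sound speed $|a|^\si$ is $O(r)$. So \eqref{lim} can be solved ball by ball, after rescaling, and its solution is a symbol for this metric. An integration by parts shows that the layer $\{r\le\kappa\}$ carries a mass $O(\kappa^3)$. This is the origin of the half derivative in $s_\si$, a gain familiar from the study of $u\mapsto|u|$ in Sobolev spaces \cite{BM,PT}.

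The effective semi-classical parameter is $\eps/r^2$, so a WKB expansion is possible where $r\gg\sqrt\eps$. In the remaining layer, $|a|^{2\si}/\eps$ is small, and we switch the nonlinearity off. In \S\ref{sec:app} we solve the system of Grenier \cite{Gr} for this modified equation, to any order.

We then prove two stability estimates. The first (\S\ref{sec:weak}) uses a nonlinear version of the linearized energy of \cite{CR}, in the spirit of \cite{Br,LZ,AC2}. It requires no smallness and applies to weak solutions. The second (\S\ref{sec:strong}) adapts the idea of \cite{AC}: the gradient of the amplitude and a nonlinear function of the density solve a symmetric system. We apply it to the error, at the scale of the layer.

\section{Preliminaries}

We write $\d^k$ for any spatial derivative of order $k$, and $\sc z{z'}=\RE(\bar zz')$. The constants in $\les$ and $\approx$ do not depend on $t$, $x$, $\eps$, or on the parameter $\delta$ below. For a phase $\phi$, we set
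\[
\T_\phi=\d_t+\nabla\phi\cdot\nabla+\tfrac12\Delta\phi.
\]

\subsection{A length scale}
Let $G^\eps=(\phi_0,a_0,(a_0^\eps-a_0)/\eps)$. Choose $c_k>0$, independent of $\eps$, such that $e^{-|x|}+\sum_kc_k|\nabla^kG^\eps|$ is bounded in $L^2\cap L^\infty$. Let $M$ be a large multiple of the convolution of this function with $e^{-\sqrt{1+|x|^2}}$. By the Sobolev embedding on unit balls,
\[
M>0,\quad|a_0|\le M,\quad\|M\|_{L^2\cap L^\infty}\les1,\quad|\d^kM|+|\d^kG^\eps|\le C_kM.
\]
The function $M$ depends on $\eps$, but only these uniform bounds will be used. Define
\[
\ell=|a_0|\quad;\quad r=\frac{\ell}{\sqrt{|\nabla a_0|^2+\ell M}},
\]
with $r=0$ where $a_0=0$. Then $\ell\les r\le1$, $r|\nabla a_0|\le\ell$ and $r^2M\le\ell$. Hence $|\d^ka_0|\les\ell r^{-k}$ on $\{r>0\}$, and the chain rule gives $|\d^kr|\les r^{1-k}$ there. As $r$ is continuous, it is Lipschitz.

For $\delta\in[0,1]$, set $r_\delta=r+\delta$ and $\ell_\delta=\ell+\delta|\nabla a_0|+\delta^2M$. The above inequalities give $|\d^ka_0|\les\ell_\delta r_\delta^{-k}$, and
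\begin{equation}\label{weights}
r_\delta|\nabla\ell_\delta|\les\ell_\delta,\qquad Mr_\delta^2\les\ell_\delta\les\min(M,r_\delta),\qquad\ell_\delta\les\ell\,(r_\delta/r)^2.
\end{equation}
In particular, $r_1\approx1$ and $\ell_1\approx M$.

\begin{lemma}\label{lem:layer}
For $0<\kappa\le1$, we have $\int_{\{r\le4\kappa\}}\ell_\kappa^2\,dx\les\kappa^3$.
\end{lemma}
\begin{proof}
On this set, $\ell\le4\kappa(|\nabla a_0|+\sqrt{\ell M})$. Thus $\ell_\kappa\les\kappa|\nabla a_0|+\kappa^2M$, and $|a_0|\le C\kappa M$. Let $g$ be $\RE a_0$ or $\IM a_0$, and let $\tilde g=\max(-C\kappa M,\min(g,C\kappa M))$. Then
\[
\int\nabla g\cdot\nabla\tilde g=-\int\tilde g\,\Delta g=O(\kappa).
\]
Almost everywhere, $\nabla\tilde g=\nabla g$ on $\{|g|\le C\kappa M\}$, and $|\nabla\tilde g|\les\kappa M$ outside this set. Therefore $\int_{\{|g|\le C\kappa M\}}|\nabla g|^2\les\kappa$, and the lemma follows.
\end{proof}

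\subsection{The limit system}
Following \cite{MUK}, let $U=(v,c)=(\nabla\phi,2|a|^\si/\sqrt\si)$. Then \eqref{lim} implies
\begin{equation}\label{muk}
\d_tv+v\cdot\nabla v+\tfrac\si2c\nabla c=0\quad;\quad\d_tc+v\cdot\nabla c+\tfrac\si2c\DIV v=0.
\end{equation}
This symmetric hyperbolic system is invariant under
\begin{equation}\label{scale}
U\mapsto\varrho^{-1}\big(U(t_0+t,x_0+tv_0+\varrho y)-(v_0,0)\big),\qquad\varrho>0,\ v_0\in\R^n.
\end{equation}
We use the following classical facts \cite{Ma,Ta}, for integers $k>n/2+1$. Lipschitz solutions are unique in cones of determinacy. A datum in $H^k$, up to a constant, generates an $H^k$ solution for a time controlled by its norm. This solution persists while its Lipschitz norm is bounded. Combined with the tame energy estimate on a cone, these facts give a local statement. If $U$ is a solution on $[0,\tau]\times B_1$ with $\|U\|_{W^{1,\infty}}\le K$, if $\tau\le\tau(K)$, and if $U(0)\in H^k(B_1)$, then
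\begin{equation}\label{tame}
\|U(t)\|_{H^k(B_{1/2})}\le C(K,k)\|U(0)\|_{H^k(B_1)},\qquad t\in[0,\tau].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lim}]
\emph{Existence for \eqref{muk}.} For $0<\delta\le1$, let $U^\delta$ be the smooth solution whose datum is obtained by replacing $|a_0|$ with $(|a_0|^2+\delta^2)^{1/2}$. Apply \eqref{scale} with $t_0=0$, $v_0=\nabla\phi_0(x_0)$, and $\varrho$ a small multiple of $(|a_0(x_0)|^2+\delta^2)^{1/2}$. Since $\si\ge1$, the rescaled datum is bounded in every $C^k(B_1)$, uniformly in $x_0$ and $\delta$. Cut it off and solve the system. By uniqueness in cones, $U^\delta$ and $\nabla U^\delta$ are uniformly bounded at the points $(t,x_0+t\nabla\phi_0(x_0))$, for $t\le\tau$, with $\tau>0$ independent of $x_0$ and $\delta$. If $\tau$ is small, these points fill $[0,\tau]\times\R^n$. So $U^\delta$ lives on $[0,\tau]$, with a uniform Lipschitz bound. Ascoli's theorem gives a Lipschitz solution as $\delta\to0$.

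Let $T^*$ be the lifespan of the bounded Lipschitz solution $U$, and let $T<T^*$. The flow $X_t$ of $v$ is bi-Lipschitz, and $M\circ X_t\approx M$. From now on, \emph{we extend $r,\ell,r_\delta,\ell_\delta$ to $[0,T]\times\R^n$ as constants along the trajectories}. The function $r$ is still Lipschitz, and \eqref{weights} and Lemma~\ref{lem:layer} remain true.

\emph{Bounds on the derivatives.} The second equation in \eqref{muk} gives $c\approx\ell^\si\les r$. The first then gives $\d_t^2X_t=O(r)$. We claim that
\begin{equation}\label{symU}
|\d^kU|\les r^{1-k}\quad\text{on }\{r>0\},\qquad k\ge1.
\end{equation}
This holds at $t=0$. Suppose that it holds at time $t_0$. Apply \eqref{scale} with $v_0=v(t_0,x_0)$ and $\varrho$ a small multiple of $r(t_0,x_0)$. The rescaled datum is bounded in every $H^k(B_1)$. For a time $\tau$ independent of $t_0$, $x_0$ and $k$, the rescaled solution is bounded in $W^{1,\infty}([0,\tau]\times B_1)$, and the trajectory through $(t_0,x_0)$ stays in $B_{1/4}$. By \eqref{tame} and the Sobolev embedding, \eqref{symU} holds up to time $t_0+\tau$. Finitely many steps prove the claim. Differentiating the flow, we infer $|\d^kX_t^{\pm1}|\les r^{1-k}$ on $\{r>0\}$, for $k\ge1$.

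\emph{Back to \eqref{lim}.} Define
\begin{equation}\label{action}
\begin{aligned}
\phi(t,X_t)&=\phi_0+\int_0^t\big(\tfrac12|v|^2-\tfrac\si4c^2\big)(\tau,X_\tau)\,d\tau,\\
a(t,X_t)&=a_0\exp\Big(-\tfrac12\int_0^t\DIV v(\tau,X_\tau)\,d\tau\Big),
\end{aligned}
\end{equation}
with $a=0$ on $\{r=0\}$. Differentiating the first formula and using \eqref{muk}, we get $\nabla\phi=v$. Moreover $c=2|a|^\si/\sqrt\si$, since both sides solve the same transport equation. We also have $|a|\approx\ell$ and $|\d^ka|\les\ell r^{-k}$ on $\{r>0\}$, so $a$ is Lipschitz. Hence $(\phi,a)$ is a Lipschitz solution. Conversely, a Lipschitz solution of \eqref{lim} yields one of \eqref{muk}, and is given by \eqref{action}.

If $\si\in\N$, then $(v,a^\si)$ is a Lipschitz solution of a symmetric hyperbolic system with $H^\infty$ data. It therefore remains in $H^\infty$, and so does $(\phi,a)$; see \cite{AC}.
\end{proof}

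\subsection{Symbols}
We fix $T<T^*$. A \emph{weight} is a function $\omega=C\ell_\delta^pr_\delta^q$, with $p,q\in\R$ and $C>0$ possibly depending on $\eps$. We write $F\in S_\delta(\omega)$ if $F$ is smooth in $x$ on $\{r_\delta>0\}$ and satisfies there
\[
|\d^kF|\le C_k\,\omega\,r_\delta^{-k},\qquad k\ge0,
\]
with $C_k$ independent of $t,\eps,\delta$. We identify $S_1(\ell_1)$ with $S_1(M)$. We have shown that
\[
\nabla v\in S_0(1),\qquad a\in S_0(\ell),\qquad r\in S_0(r).
\]
Fix $\chi_0\in C^\infty(\R;[0,1])$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. The cut-off $\chi_\kappa=\chi_0(r/\kappa)$ belongs to $S_\kappa(1)$, and it is constant along the trajectories of $v$.

\begin{lemma}\label{lem:lin}
Let $\delta\in[0,1]$ and let $\omega$ be a weight. Let $\mathsf v$ be a real vector field with $|\mathsf v-v|\les r_\delta$ and $\nabla\mathsf v\in S_\delta(1)$. Let $K_1,\dots,K_n\in S_\delta(r_\delta)$ be real symmetric matrices, and $K_0\in S_\delta(1)$. Suppose that $W$ is smooth in $x$ on $\{r_\delta>0\}$, where it solves
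\[
\d_tW+\mathsf v\cdot\nabla W+\sum_{j=1}^nK_j\d_jW+K_0W=F.
\]
If $F$ and $W_{\mid t=0}$ are in $S_\delta(\omega)$, then $W\in S_\delta(\omega)$. If they vanish, so does $W$.
\end{lemma}
\begin{proof}
Let $x(t)$ be a trajectory of $v$, and $\varrho$ a small multiple of the constant $r_\delta(t,x(t))$. By \eqref{weights}, $r_\delta$ and $\omega$ vary by a bounded factor on $B(x(t),\varrho)$. In the variable $y=(x-x(t))/\varrho$, the coefficients become $(\mathsf v-\dot x)/\varrho$, $K_j/\varrho$ and $K_0$. They are bounded on $B_1$ together with all their derivatives. The energy estimate on a cone gives
\[
\|W(t)\|_{H^k(B_{1/2})}\les\|W(t_0)\|_{H^k(B_1)}+\sup_{[t_0,t]}\|F\|_{H^k(B_1)}
\]
for $0\le t-t_0\le\tau$, where $\tau>0$ depends neither on the trajectory nor on $k$. We conclude by the Sobolev embedding, in finitely many steps.
\end{proof}
For $\delta>0$, the Cauchy problems below have smooth coefficients, so the existence of $W$ is standard.

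\begin{lemma}\label{lem:sob}
Let $p\ge0$ and $F\in S_\delta(\ell_\delta r_\delta^p)$. If $\delta=0$, suppose that $F=0$ on $\{r=0\}$. Then $\|F(t)\|_{H^s}\les1$ for $0\le s<p+3/2$. Moreover, $\|\ell_\delta r_\delta^{-2}\|_{L^2}\les\delta^{-1/2}$ for $\delta>0$.
\end{lemma}
\begin{proof}
Use the partition of unity formed by $\chi_\kappa-\chi_{2\kappa}$, for dyadic $\kappa\in[\delta,1]$, and by $1-\chi_\delta$ if $\delta>0$. By Lemma~\ref{lem:layer}, the piece of $F$ at scale $\kappa$ is $O(\kappa^{p+3/2-k})$ in $H^k$ for every integer $k\ge0$. Interpolate and sum. The last bound follows from the same decomposition.
\end{proof}

\subsection{Structure of the solution near the vacuum}
Near the vacuum, $(\phi,a)$ is a smooth pressureless flow plus a decaying symbol.

\begin{lemma}\label{lem:str}
Let $\si>1$. There exist $\kappa>0$, independent of $\eps$, and $\phi_L,a_L$ with data $\phi_0,a_0$, such that:
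\begin{itemize}
\item $\phi_L,\d_t\phi_L\in S_1(1)$, and $\d_t\phi_L+\frac12|\nabla\phi_L|^2=0$ on $\{r<\kappa/2\}$;
\item $\T_{\phi_L}a_L=0$, and $a_L\in S_\delta(\ell_\delta)$ for all $\delta\in[0,1]$;
\item $\varphi:=\phi-\phi_L\in S_0(r^{2\si})$ and $w:=a-a_L\in S_0(\ell r^{2\si-2})$, and both vanish on $\{r=0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Y_t(y)=y+t\nabla\phi_0(y)$. Since $\d_t^2X_t=-(\nabla|a|^{2\si})\circ X_t$, the functions $X_t-Y_t$ and $\d_t(X_t-Y_t)$ of the variable $y$ are in $S_0(r^{2\si-1})$. They vanish where $r=0$. Set
\[
Z_t=Y_t+\chi_0\big(r(0,\cdot)/\kappa\big)(X_t-Y_t).
\]
Then $Z_t-X_t$ has Lipschitz constant $O(\kappa^{2\si-2})$, and $|Z_t-X_t|\les\kappa^{2\si-2}r$. Fix $\kappa$ small. Then $Z_t$ is a diffeomorphism, and $Z_t^{\pm1}-\mathrm{Id}$ and $\d_tZ_t$ are bounded with all their derivatives. Also $r(t,Z_t(y))/r(0,y)\in[1/2,2]$. Define
\[
\phi_L(t,Z_t(y))=\phi_0(y)+\tfrac t2|\nabla\phi_0(y)|^2.
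\]
Where $r(0,y)<\kappa$, we have $Z_t=Y_t$, and this is the solution of the free eikonal equation by characteristics. There, $v_L:=\nabla\phi_L$ equals $\nabla\phi_0(y)$. The first point follows, and so does the bound $|v_L-v|\les r$. Define $a_L$ by its transport equation. Lemma~\ref{lem:lin} gives the second point.

Finally, we have
\begin{align*}
&\d_t\varphi+\tfrac12(v+v_L)\cdot\nabla\varphi=-|a|^{2\si}-\big(\d_t\phi_L+\tfrac12|v_L|^2\big),\\
&\T_\phi w=-\nabla\varphi\cdot\nabla a_L-\tfrac12a_L\Delta\varphi,
\end{align*}
with zero data. Lemma~\ref{lem:lin} applies to $\varphi$, and then to $w$. On $\{r=0\}$ we have $X_t=Y_t$, so $\varphi=0$ by \eqref{action}, and $a_L=0$.
\end{proof}

\section{Construction of an approximate solution}\label{sec:app}

Fix $1\le s<s_\si$. From now on $\eps$ is small, and we use the following notation.
\begin{itemize}
\item If $\si\notin\N$, let $\eta>0$ be small, with $\eta<2\si-2$ and $s+\eta<s_\si$. Set
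\[
\delta=\eps^{1/(2+\eta)},\quad\chi=\chi_\delta,\quad\phi_*=\phi_L+\chi_{\delta/2}\varphi,\quad a_*=a_L+\chi_{\delta/2}w.
\]
Thus $(\phi_*,a_*)=(\phi,a)$ on $\{r\ge\delta\}$, which contains the support of $\chi$.
\item If $\si\in\N$, set $\eta=0$, $\delta=1$, $\chi=1$, $\phi_*=\phi_L=\phi$ and $a_*=a_L=a$. Here $a\in S_1(M)$ by Lemma~\ref{lem:lin}.
\end{itemize}
In both cases, $v_*=\nabla\phi_*$ satisfies the assumptions of Lemma~\ref{lem:lin}, and $a_*\in S_\delta(\ell_\delta)$. Set
\[
\gamma=\eps/\delta^2,\qquad\omega=\eps r_\delta^{2\si-4-\eta},\qquad\X(\omega)=S_\delta(r_\delta^2\omega)\times S_\delta(\ell_\delta\omega),
\]
and define $\X(\omega')$ likewise for other weights. The number $\gamma$ is a positive power of $\eps$, and
\begin{equation}\label{omega}
\omega\les\gamma\quad;\quad\omega\les r_\delta^{2\si-2}.
\end{equation}

\begin{proposition}\label{prop:app}
For every $N$, there exist $\Phi=\phi_*+\theta$ and $A=a_*+e+\alpha$, with data $\phi_0$ and $a_0^\eps$, such that $e\in S_1(\eps M)$, $(\theta,\alpha)\in\X(\omega)$, and the pair
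\begin{equation}\label{res}
R_1:=\d_t\Phi+\tfrac12|\nabla\Phi|^2+\chi^2|A|^{2\si}\quad;\quad R_2:=\T_\Phi A-\tfrac{i\eps}2\Delta A
\end{equation}
belongs to $\X(\eps^N)$.
\end{proposition}
\begin{proof}
\emph{First step: the initial residual.} Let $J\ge\si$ be an integer and $e_0=a_L$. For $1\le j\le J$, solve $\T_{\phi_L}e_j=\frac i2\Delta e_{j-1}$, with datum $(a_0^\eps-a_0)/\eps$ if $j=1$ and $0$ otherwise. Then $e_j\in S_1(M)$. Set $e=\sum_{j=1}^J\eps^je_j$. By \eqref{weights}, $e\in S_\delta(\eps\ell_\delta r_\delta^{-2})\subset S_\delta(\gamma\ell_\delta)$.

Denote by $\mathcal R(\theta,\alpha)$ the pair \eqref{res}. We claim that $\mathcal R(0)\in\X(\omega)$. Its components are
\begin{align*}
&\big[\d_t\phi_*+\tfrac12|v_*|^2+\chi^2|a_*|^{2\si}\big]+\chi^2\big(|a+e|^{2\si}-|a|^{2\si}\big),\\
&\big[\T_{\phi_*}a_*\big]+(\T_{\phi_*}-\T_{\phi_L})e-\tfrac{i\eps}2\Delta(a_*-a_L)-\tfrac i2\eps^{J+1}\Delta e_J.
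\end{align*}
The terms outside the brackets are in $\X(\eps r_\delta^{2\si-4})$, by Lemma~\ref{lem:str} and \eqref{weights}. Here we use that, if $\si\notin\N$, then $|e|\ll|a|\approx\ell_\delta$ on the support of $\chi$.

The brackets vanish if $\si\in\N$. Otherwise they are supported in $\{r\le2\delta\}$, where $\phi_L$ solves the free eikonal equation and $\omega\approx\delta^{2\si-2}$. There, with $\varphi_*=\chi_{\delta/2}\varphi$ and $w_*=\chi_{\delta/2}w$, we compute
\begin{align*}
\d_t\phi_*+\tfrac12|v_*|^2&=\chi_{\delta/2}\big(\tfrac12|\nabla\varphi|^2-|a|^{2\si}\big)-\nabla\varphi\cdot\nabla\varphi_*+\tfrac12|\nabla\varphi_*|^2,\\
\T_{\phi_*}a_*&=(\T_{\phi_*}-\T_{\phi_L})a_L+\chi_{\delta/2}\T_\phi w+(\T_{\phi_*}-\T_\phi)w_*.
\end{align*}
These terms are supported in $\{r\ge\delta/2\}$. By Lemma~\ref{lem:str}, the brackets are in $\X(\delta^{2\si-2})$, and the claim follows.

\emph{Second step: the linearized system.} Let $g=\sqrt\si\chi|a|^{\si-1}$ if $\si\notin\N$, and $g=\sqrt\si a^{\si-1}$ if $\si\in\N$. Let $k=ga_*$ and $D_*=\d_t+v_*\cdot\nabla$. Then $g\in S_\delta(\ell_\delta^{\si-1})$, $k\in S_\delta(r_\delta)$, and $D_*g=-\frac{\si-1}2g\DIV v_*$. Define
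\[
\mathcal L(\theta,\alpha)=\Big(D_*\theta+2\sc k{g\alpha},\ \T_{\phi_*}\alpha+\nabla\theta\cdot\nabla a_*+\tfrac12a_*\Delta\theta\Big).
\]
We show that if $(F_1,F_2)\in\X(\omega')$ for a weight $\omega'$, then $\mathcal L(\theta,\alpha)=(F_1,F_2)$ has a solution in $\X(\omega')$ with zero data. The unknowns $\beta=\nabla\theta$ and $\xi=2g\alpha$ must solve
\begin{equation}\label{sym}
\left\{\begin{aligned}
&D_*\beta+\nabla\sc k\xi+(\nabla^2\phi_*)\beta=\nabla F_1,\\
&D_*\xi+k\DIV\beta+\tfrac\si2\xi\DIV v_*+2g\,\beta\cdot\nabla a_*=2gF_2.
\end{aligned}\right.
\end{equation}
This system is of the type considered in Lemma~\ref{lem:lin}, with a source in $S_\delta(r_\delta\omega')$. So its solution with zero data is in $S_\delta(r_\delta\omega')$. Now define $\theta$ and $\alpha$, with zero data, by
\[
D_*\theta=F_1-\sc k\xi\quad;\quad\T_{\phi_*}\alpha=F_2-\beta\cdot\nabla a_*-\tfrac12a_*\DIV\beta.
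\]
By Lemma~\ref{lem:lin} again, $(\theta,\alpha)\in\X(\omega')$. Uniqueness for transport equations gives $\nabla\theta=\beta$ and $2g\alpha=\xi$.

\emph{Third step: iteration.} For $W=(\theta,\alpha)$, write $\mathcal R(W)=\mathcal R(0)+\mathcal LW+\mathcal Q(W)$. The components of $\mathcal Q(W)$ are
\begin{align*}
&\tfrac12|\nabla\theta|^2+\chi^2\big(|a+e+\alpha|^{2\si}-|a+e|^{2\si}-2\si|a|^{2\si-2}\sc a\alpha\big),\\
&\nabla\theta\cdot\nabla(e+\alpha)+\tfrac12(e+\alpha)\Delta\theta-\tfrac{i\eps}2\Delta\alpha.
\end{align*}
Let $W,W'\in\X(\gamma)$ with $W-W'\in\X(\omega')$. Since $\ell_\delta^{2\si}\les r_\delta^2$ and $\eps\le\gamma r_\delta^2$, Taylor's formula gives $\mathcal Q(W)-\mathcal Q(W')\in\X(\gamma\omega')$. Set $W_0=0$ and $\mathcal LW_{j+1}=-\mathcal R(0)-\mathcal Q(W_j)$. By induction and \eqref{omega}, $W_{j+1}-W_j\in\X(\gamma^j\omega)$. Hence
\[
\mathcal R(W_{j+1})=\mathcal Q(W_{j+1})-\mathcal Q(W_j)\in\X(\gamma^{j+1}\omega).
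\]
It remains to take $j$ large.
\end{proof}

Note that $A\in S_\delta(\ell_\delta)$ and $\nabla^2\Phi\in S_\delta(1)$. If $\si\notin\N$, then $|A|\approx\ell_\delta$ on $\{r\ge\delta\}$. We now return to the phase $\phi$, and set
\[
\Psi:=\frac{\Phi-\phi}\eps=\Psi_1+\Psi_2,\qquad\Psi_1=\frac\theta\eps,\qquad\Psi_2=\frac{\phi_*-\phi}\eps.
\]
We have $\Psi_1\in S_\delta(r_\delta^{2\si-2-\eta})$. If $\si\in\N$, then $\Psi_2=0$. Otherwise, $\Psi_2\in S_0(r^{2\si}/\eps)$ is supported in $\{r\le\delta\}$ and vanishes on $\{r=0\}$. Both are bounded, and
\begin{equation}\label{gradPsi}
|\nabla\Psi|\les1/r_\delta.
\end{equation}

\begin{lemma}\label{lem:b}
The function $b^\eps:=Ae^{i\Psi}$ is bounded in $L^\infty([0,T];H^s)$.
\end{lemma}
\begin{proof}
If $\si\in\N$, then $b^\eps\in S_1(M)$. Otherwise, write
\[
b^\eps=(a_L+e)+(\chi_{\delta/2}w+\alpha)+A(e^{i\Psi_1}-1)+Ae^{i\Psi_1}(e^{i\Psi_2}-1).
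\]
The first term is in $S_1(M)$. The next two are in $S_\delta(\ell_\delta r_\delta^{2\si-2-\eta})$, by \eqref{omega}. On $\{r\le\delta\}$, \eqref{weights} gives
\[
\ell_\delta r^{2\si}/\eps\les\ell r^{2\si-2}\delta^{-\eta}\le\ell r^{2\si-2-\eta},
\]
so the last term is in $S_0(\ell r^{2\si-2-\eta})$. Lemma~\ref{lem:sob} applies, since $s<2\si-1/2-\eta$.
\end{proof}

\section{Proof of Theorem~\ref{main}: weak solutions}\label{sec:weak}

\subsection{The error equation}
We choose an amplitude scale $d$, an order of differentiation $m$, and a size $\mu$ for the error:
\begin{itemize}
\item If $\si\notin\N$, then $d=\delta$, $m=\lfloor2\si\rfloor$ and $\mu=\delta^{2\si-3/2-\eta}$.
\item If $\si\in\N$, then $d=\sqrt\eps$, $m>\max(s,n/2)$ is an integer, and $\mu=\eps^m$.
\end{itemize}
In both cases, $d^{2\si}\le\eps\le d^2$. We take $N$ large in Proposition~\ref{prop:app}, and set
\[
V=\nabla\Phi,\qquad D=\d_t+V\cdot\nabla,\qquad\lambda=(|A|^2+d^2)^{1/2}.
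\]
Since $\lambda\les r_\delta\les1$, we have
\begin{equation}\label{back}
|\d^kA|+|\d^kV|+|\d^k\lambda|\les\lambda^{1-k}\quad(k\ge1)\quad;\quad|D\lambda|\les\lambda.
\end{equation}
The last bound uses the equation for $A$ and $\eps\le\lambda^2$. If $\si\notin\N$, we also have $\ell_\delta\les\lambda$.

Let $b=u^\eps e^{-i\Phi/\eps}$, $\zeta=b-A$, $\rho=|b|^2$, $\rho_A=|A|^2$ and $f(\rho)=\rho^\si$. Then $\zeta_{\mid t=0}=0$, and
\begin{equation}\label{err}
\T_\Phi\zeta-\frac{i\eps}2\Delta\zeta=-\frac i\eps Pb-ih\zeta+F,\qquad P=f(\rho)-f(\rho_A),
\end{equation}
where
\[
h=\frac{(1-\chi^2)|A|^{2\si}+R_1}\eps\quad;\quad F=-ihA-R_2.
\]
The function $h$ is real, and
\begin{equation}\label{source}
|h|+\lambda|\nabla h|\les1\quad;\quad\|\d^kF\|_{L^2}\les\mu d^{1-k},\quad0\le k\le m+1.
\end{equation}
Indeed, the contributions of $R_1$ and $R_2$ are negligible. The other term is present only if $\si\notin\N$, and it is supported in $\{r\le2\delta\}$, where $\ell_\delta\les\lambda\approx\delta$. For $k\le m+1\le2\si+1$, the chain rule gives
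\[
\big|\d^k\big((1-\chi^2)|A|^{2\si}A\big)\big|\les\delta^{2\si-k}\ell_\delta,
\]
and \eqref{source} follows from Lemma~\ref{lem:layer}.

Finally, the densities solve
\begin{equation}\label{dens}
D\rho=-\rho\DIV V-\eps j\quad;\quad D\rho_A=-\rho_A\DIV V-\eps j_A,
\end{equation}
with $j=\IM(\bar b\Delta b)$ and $j_A=\IM(\bar A\Delta A)-\frac2\eps\sc A{R_2}$. We have $|j_A|\les|A|/\lambda$, and
\begin{equation}\label{jj}
j-j_A=\IM(\bar b\Delta\zeta)+\IM(\bar\zeta\Delta A)+\tfrac2\eps\sc A{R_2}.
\end{equation}

\subsection{A relative energy}
\begin{proposition}\label{prop:weak}
Every weak solution satisfies $\|\nabla\zeta\|_{L^2}+\|\zeta/\lambda\|_{L^2}\les\mu$ on $[0,T]$.
\end{proposition}
\begin{proof}
By weak lower semicontinuity, it suffices to prove this for $u_K^\eps$, uniformly in $K\ge4\sup\lambda^2$. So in this proof $f(\rho)=\min(\rho,K)^\si$. This does not affect $f(\rho_A)$, and \eqref{err} and \eqref{dens} still hold. Since $\zeta\in C(H^2)\cap C^1(L^2)$, the computations below are justified. Let
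\[
H=\int_{\rho_A}^\rho\big(f(y)-f(\rho_A)\big)dy\ge0\quad;\quad H_1=P-f'(\rho_A)(\rho-\rho_A),
\]
and
\[
\mathcal E=\int\Big(\frac12|\nabla\zeta|^2+\frac{|\zeta|^2}{2\lambda^2}+\frac H{\eps^2}\Big)dx.
\]
From \eqref{err}, \eqref{back}, \eqref{source} and $\eps\le\lambda^2$, integrations by parts give
\begin{align*}
\frac12\frac d{dt}\int|\nabla\zeta|^2&=\frac1\eps\int P\IM(\bar b\Delta\zeta)+O(\mathcal E+\mu^2),\\
\frac12\frac d{dt}\int\frac{|\zeta|^2}{\lambda^2}&=-\frac1\eps\int\frac{P\sc\zeta{iA}}{\lambda^2}+O(\mathcal E+\mu^2).
\end{align*}
In the second line we used $\sc\zeta{ib}=\sc\zeta{iA}$. Next, $DH=P\,D(\rho-\rho_A)+H_1D\rho_A$, so by \eqref{dens},
\[
DH=-\big(P(\rho-\rho_A)+\rho_AH_1\big)\DIV V-\eps P(j-j_A)-\eps H_1j_A.
\]
By \eqref{jj}, the terms containing $\Delta\zeta$ cancel in $d\mathcal E/dt$. We are left with $d\mathcal E/dt\les\mathcal E+\mu^2+\int I$, where
\[
I=\frac{|P||\rho-\rho_A|+\rho_A|H_1|}{\eps^2}+\frac{|P||\zeta|+|A||H_1|}{\eps\lambda}+\frac{|P||A||R_2|}{\eps^2}.
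\]

Where $|b|\le2\lambda$, the saturation plays no role. With $\varsigma=\rho+\rho_A\les1$, homogeneity gives
\[
H\approx\varsigma^{\si-1}(\rho-\rho_A)^2,\quad|P|\approx\varsigma^{\si-1}|\rho-\rho_A|,\quad|H_1|\les\varsigma^{\si-2}(\rho-\rho_A)^2.
\]
Hence $|P||\rho-\rho_A|+\rho_A|H_1|\les H$, $|A||H_1|\les|P||\zeta|$ and $|P|\les\sqrt H$. Therefore
\[
I\les H/\eps^2+|\zeta|^2/\lambda^2+|R_2|^2/\eps^2.
\]

Where $|b|>2\lambda$, we have $f(\rho)\ge\lambda^{2\si}$ and $f(\rho_A)\le2^{-\si}f(\rho/2)$. Integrating over $[\rho/2,\rho]$, we find $H\gtrsim\rho f(\rho)$. Moreover,
\[
|P|\le f(\rho),\quad\lambda|\zeta|\les\rho,\quad\lambda^2|H_1|\les\rho f(\rho),\quad|A||R_2|\les\rho.
\]
Since $\eps\le\lambda^2$, we get $I\les H/\eps^2$.

Thus $d\mathcal E/dt\les\mathcal E+\mu^2$ and $\mathcal E(0)=0$. Gronwall's lemma concludes.
\end{proof}

We have $a^\eps=b^\eps+\zeta e^{i\Psi}$. By \eqref{gradPsi} and $\lambda\les r_\delta$,
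\begin{equation}\label{H1}
\|a^\eps-b^\eps\|_{H^1}\les\|\nabla\zeta\|_{L^2}+\|\zeta/\lambda\|_{L^2}\les\mu.
\end{equation}
If $\eta$ is small enough, then $\mu\le\eps^{(s-1)/2}$. With Lemma~\ref{lem:b}, this proves the first point of Theorem~\ref{main} for small $\eps$. For $\eps$ bounded away from $0$, take $b^\eps=0$ and use the bounds on the mass and the energy.

\section{Proof of Theorem~\ref{main}: strong solutions}\label{sec:strong}

Assume that $s_\si>n/2+1$. Then $m>n/2$ and $m+1>s$. Decreasing $\eta$ if necessary, we have
\begin{equation}\label{small}
\mu d^{-n/2}\to0\quad\text{as }\eps\to0\quad;\quad\mu d^{1-s}\le1.
\end{equation}
The map $z\mapsto|z|^{2\si}z$ has locally bounded derivatives up to order $m+1$. The usual fixed point argument, on a ball of $L^\infty(H^{m+1})$ with the $L^\infty(L^2)$ distance, gives a solution $u^\eps\in C([0,T^\eps[;H^{m+1})$. It can be continued while its norm is bounded, and bounded solutions are unique. So we need only an \emph{a priori} estimate for $t\le T$, $t<T^\eps$.

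\subsection{A symmetric system}
Set $x=dy$. We replace each of $A,b,\zeta,V,\lambda,F,R_2$ by $d^{-1}$ times its value at $(t,dy)$, and keep the same names. Derivatives and norms now refer to $y$. Thus $\lambda=(1+|A|^2)^{1/2}$, and \eqref{back} is unchanged. Let
\[
\hbar=\eps/d^2\le1\quad;\quad\nu=d^{2\si}/\eps\le1.
\]
In \eqref{err}, $\eps\Delta$ becomes $\hbar\Delta$ and $P/\eps$ becomes $\nu P$. In \eqref{dens}, \eqref{jj} and $j_A$, $\eps$ becomes $\hbar$. We also have
\[
\nu\hbar\lambda^{2\si-2}\les1\quad;\quad\|F\|_{H^{m+1}}\les\mu d^{-n/2}.
\]

Fix $f_1\in C^\infty([0,\infty[)$ with $f_1'>0$ and $f_1=f$ on $[1,\infty[$. Let
\[
G(z)=(f-f_1)(|z|^2)z,\quad Q=\nu\big(f_1(\rho)-f_1(\rho_A)\big),\quad\tilde h=h-\nu(f-f_1)(\rho_A).
\]
Then \eqref{err} reads
\begin{equation}\label{err2}
\begin{aligned}
&D\zeta+\tfrac12\zeta\DIV V-\tfrac{i\hbar}2\Delta\zeta=-iQb+\mathcal F,\\
&\mathcal F=-i\nu\big(G(b)-G(A)\big)-i\tilde h\zeta+F.
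\end{aligned}
\end{equation}
Let $p=(\nu\hbar f_1')^{1/2}$, $g=p(\rho)$, $g_A=p(\rho_A)$ and $k=gb$. Our unknowns are
\[
\psi=\nabla\zeta,\qquad z=\frac\zeta\lambda,\qquad q=\frac1\hbar\int_{\rho_A}^\rho p,
\]
and we set $\mathcal N=\|(\psi,z,q)\|_{H^m}$. This is a continuous function of time, and $\mathcal N(0)=0$. We work on a time interval where $\mathcal N\le c_0$, with $c_0\le1$ so small that $|z|\le1/2$. There, $1+\rho\approx\lambda^2$.

Let $\mathcal M=W^{m,\infty}+H^m$. Since $m>n/2$, this is an algebra, and
\begin{equation}\label{prod}
\|\d^iB\,\d^lW\|_{L^2}\les\|B\|_{\mathcal M}\|W\|_{H^m},\qquad i+l\le m.
\end{equation}
If $\Theta(t,y,z)$ is bounded with all its derivatives in $(y,z)$ for $|z|\le1/2$, then its composition with $z(t,y)$ is bounded in $\mathcal M$. Write
\[
Q=\Gamma_0q,\qquad\rho g-\rho_Ag_A=\hbar\Gamma_1q,\qquad g-g_A=\hbar\lambda^{-2}\Gamma_2q.
\]
Here $\Gamma_0$, $\Gamma_1$ and $\lambda^{-2}\Gamma_2$ are the means over $[\rho_A,\rho]$ of $p^2$, $(\rho p)'$ and $p'$, divided by the mean of $p$. The function $\sqrt{f_1'}$ is an elliptic symbol of order $(\si-1)/2$, and $b=\lambda(A/\lambda+z)$. Hence $g$, $g_A$ and the $\Gamma_i$ are of the form $\Theta(t,y,z)$, and are bounded in $\mathcal M$. So are
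\[
b/\lambda,\qquad\nabla b=\nabla A+\psi,\qquad\nabla k=g\nabla b+2p'(\rho)\sc b{\nabla b}b.
\]

We have $\nabla Q=g\nabla q+\hbar^{-1}(g-g_A)g_A\nabla\rho_A$. From \eqref{err2}, \eqref{dens} and \eqref{jj}, we obtain
\begin{align*}
D\psi+ik\nabla q-\tfrac{i\hbar}2\Delta\psi={}&-\psi\cdot\nabla V-\tfrac12\psi\DIV V-\tfrac12z\lambda\nabla\DIV V\\
&-i\Gamma_0q\nabla b-i\Gamma_2qg_A\lambda^{-2}b\nabla\rho_A+\nabla\mathcal F,\\
Dq+\IM(\bar k\DIV\psi)={}&-\Gamma_1q\DIV V-g\IM(\bar z\lambda\Delta A)\\
&-\hbar\lambda^{-2}\Gamma_2qj_A-\tfrac2\hbar g\sc A{R_2},\\
Dz-\tfrac{i\hbar}2\Delta z={}&-z\big(\tfrac12\DIV V+\lambda^{-1}D\lambda\big)-i\Gamma_0qb/\lambda\\
&-\tfrac{i\hbar}2\big(2\psi\cdot\nabla\lambda^{-1}+z\lambda\Delta\lambda^{-1}\big)+\mathcal F/\lambda.
\end{align*}
By \eqref{back}, the functions $\nabla V$, $\lambda\nabla\DIV V$, $\lambda\Delta A$, $\lambda^{-1}\nabla\rho_A$, $\lambda^{-1}D\lambda$ and $j_A$ are bounded with all their derivatives. The right-hand sides are therefore $O(\mathcal N+\|\mathcal F\|_{H^{m+1}}+\mu d^{-n/2})$ in $H^m$.

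Differentiate the system up to $m$ times. The commutators with $V\cdot\nabla$ and with $k$ involve $\nabla V$ and $\nabla k$ only, and are $O(\mathcal N)$ in $L^2$ by \eqref{prod}. The operator $i\Delta$ is skew-symmetric. The coupling is symmetric: for the differentiated unknowns $(\psi',q')$,
\[
\int\sc{ik\nabla q'}{\psi'}+q'\IM(\bar k\DIV\psi')=-\int q'\IM(\nabla\bar k\cdot\psi').
\]
Using Friedrichs mollifiers to justify the integrations by parts, we get
\begin{equation}\label{energy}
\frac d{dt}\mathcal N^2\les\mathcal N^2+\|\mathcal F\|_{H^{m+1}}^2+\mu^2d^{-n}.
\end{equation}

\subsection{The non-smooth terms}
We claim that
\begin{equation}\label{claim}
\|\mathcal F\|_{H^{m+1}}\les\mathcal N+\mu d^{-n/2}.
\end{equation}
First, $\|z\|_{H^{m+1}}\les\mathcal N$, since $\nabla z=(\psi-z\nabla\lambda)/\lambda$. Next,
\[
\tilde h=\nu\big(f_1(\rho_A)-\chi^2f(\rho_A)\big)+R_1/\eps.
\]
The first term vanishes unless $\lambda\les1$. All its derivatives are bounded: this is clear for $\si\in\N$, and otherwise $|A|\approx\ell_\delta$ on the support of $\chi$, in the original variables. So $\lambda\tilde h$ is bounded with all its derivatives, and $\|\tilde h\zeta\|_{H^{m+1}}\les\mathcal N$.

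The function $G$ is supported in the unit disk, and its derivatives are bounded up to order $m+1$. A derivative of $G(b)-G(A)$ of order at most $m+1$ is thus supported where $\lambda\les1$. It is a sum of terms of two types.

Terms of the first type are $G^{(l)}(b)$ times a product of derivatives of $A$ and $\zeta$, with at least one factor of the latter kind. They are $O(\mathcal N)$ in $L^2$ by \eqref{prod}.

Terms of the second type are $G^{(l)}(b)-G^{(l)}(A)$ times a product of $l$ derivatives of $A$. If $l\le m$, or if $\si\in\N$, then $G^{(l)}$ is Lipschitz and the term is $O(|z|)$. In the remaining case, $\si\notin\N$ and $l=m+1$, and the term is $O(|\nabla A|^2)$. In the original variables, $\ell_\delta\les\lambda\les\delta$ on its support, so $|\nabla A|^2\les\delta\ell_\delta r_\delta^{-2}$ there. By Lemma~\ref{lem:sob}, its norm in $L^2(dy)$ is $O(\delta^{1/2-n/2})$. Since $\nu\delta^{1/2}=\mu$, this proves \eqref{claim}.

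By \eqref{energy}, \eqref{claim} and Gronwall's lemma,
\begin{equation}\label{N}
\mathcal N\les\mu d^{-n/2}.
\end{equation}
In view of \eqref{small}, this is less than $c_0/2$ for small $\eps$. By continuity, $T^\eps>T$, and \eqref{N} holds on $[0,T]$.

\subsection{Conclusion}
In the original variables, $\nabla(a^\eps-b^\eps)$ is the value at $y=x/d$ of
\[
W=e^{i\Psi}\big(\psi+iz\,\lambda\nabla_y\Psi\big).
\]
As functions of $y$, $\Psi_1$ and $\lambda\nabla_y\Psi_1$ are bounded with all their derivatives. If $\si\notin\N$, split $\Psi_2$ into the pieces $(\chi_\kappa-\chi_{2\kappa})\Psi_2$, for dyadic $\kappa\le\delta$. Their derivatives of order $l$ in $y$ are $O((\kappa/\delta)^{2\si-l})$, and $\lambda\approx1$ on their support. So $e^{i\Psi}$ and $\lambda\nabla_y\Psi$ are bounded in the H\"older space $C^\vartheta$ for every $\vartheta<2\si-1$.

Functions in $C^\vartheta$ are multipliers of $H^{s-1}$ when $\vartheta>s-1$, and such a $\vartheta$ is available since $s-1<2\si-3/2$. Hence, for all $\si$, $\|W\|_{H^{s-1}}\les\mathcal N$. Back in the variable $x$, \eqref{N} and \eqref{small} give
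\[
\|a^\eps-b^\eps\|_{\dot H^s}\les d^{n/2+1-s}\mathcal N\les\mu d^{1-s}\le1.
\]
With \eqref{H1} and Lemma~\ref{lem:b}, this completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{conv}}

The difference of two solutions of \eqref{corr} yields a solution of \eqref{sym} with zero source and zero data, where now $\delta=0$, $(\phi_*,a_*)=(\phi,a)$ and $g=\sqrt\si|a|^{\si-1}$. Uniqueness follows from Lemma~\ref{lem:lin}. If $a_0$ is real and $a_1=0$, then $a$ is real, and $(\phi_1,\RE\alpha_1)$ solves the homogeneous system. So $\phi_1=0$.

On a compact subset of $\{a\ne0\}$, we have $r\gtrsim1$. For small $\eps$, we thus have $\chi=1$ and $(\phi_*,a_*)=(\phi,a)$ there. By Proposition~\ref{prop:app}, $\Psi$ and $(A-a)/\eps$ are bounded on this set with all their spatial derivatives. By \eqref{res} and \eqref{lim}, the same is true of their time derivatives, and any limit point solves \eqref{corr}. So \eqref{corr} has a solution, and $\Psi\to\phi_1$ locally uniformly on $\{a\neq0\}$.

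Now write
\[
b^\eps-ae^{i\phi_1}=(A-a)e^{i\Psi}+a\big(e^{i\Psi}-e^{i\phi_1}\big).
\]
We have $|A-a|\les\gamma M$. The second term tends to $0$ in $L^2$, uniformly in time, by dominated convergence in Lagrangian coordinates. Hence $b^\eps\to ae^{i\phi_1}$ in $L^\infty([0,T];L^2)$. The theorem follows by interpolation from Theorem~\ref{main}, applied with $s>1$ arbitrarily close to $s_\si$.

\section{Further remarks}

\subsection{About the index $s_\si$}
We prove the first point of Proposition~\ref{sharp}. Since $\phi_0=0$, Lemma~\ref{lem:str} holds with $\phi_L=0$ and $a_L=a_0$, and $|X_t(y)-y|\les r^{2\si-1}$. On a small ball centered at the origin, we thus have $r\approx\ell\approx|x_1|$ for $t\le T$. Denote by $O_p$ any function such that $|\d^kO_p|\les|x_1|^{p-k}$ on this ball, for all $k$. Lemma~\ref{lem:str} gives $\phi=O_{2\si}$ and $a=x_1+O_{2\si-1}$. Inserting this into the two equations of \eqref{lim} in turn, we find
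\begin{align*}
\phi&=-t|x_1|^{2\si}+O_{4\si-2},\\
a&=x_1+\tfrac12\si(2\si+1)\,t^2\,|x_1|^{2\si-2}x_1+O_{4\si-3}.
\end{align*}
By Lemma~\ref{lem:sob}, the last remainder is locally in $H^s$ for $s<4\si-5/2$. This includes $s=s_\si$, since $\si>1$. As $\si\notin\N$, the Fourier transform of $|x_1|^{2\si-2}x_1$ is a nonzero function, homogeneous of degree $-2\si$ away from the origin. So this term is not in $H^{2\si-1/2}$ near the origin, and $a(t)\notin H^{s_\si}$ for $t>0$.

By Theorem~\ref{conv}, $a^\eps(t)\to a(t)$ in $L^2$. Hence any sequence at $L^2$ distance $o(1)$ from $a^\eps(t)$ tends to infinity in $H^{s_\si}$. This proves the claim.

\subsection{About exponents smaller than one}
We prove the second point of Proposition~\ref{sharp}. Suppose that $(\phi,a)$ is a Lipschitz solution. Let $x(t)=X_t(0)$, so that $a(t,x(t))=0$. For small $h>0$, let $x_\pm=x(t)\pm(h,0,\dots,0)$, and
\[
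\Lambda(t)=\phi(t,x_+)+\phi(t,x_-)-2\phi(t,x(t)).
\]
The eikonal equation gives
\[
\Lambda'(t)=-\sum_\pm\Big(\tfrac12|v(t,x_\pm)-v(t,x(t))|^2+|a(t,x_\pm)|^{2\si}\Big).
\]
For small $t$, the map $X_t-\mathrm{Id}$ has a small Lipschitz constant, and $|a\circ X_t|\approx|a_0|$. Therefore $|a(t,x_+)|\gtrsim h$, and $\Lambda(t)\le-cth^{2\si}$ for some $c>0$. But $|\Lambda(t)|\les h^2$, since $\nabla\phi$ is Lipschitz. Letting $h\to0$, we get a contradiction when $\si<1$.

\subsection{About the remaining cases}\label{sec:open}
The condition $s_\si>n/2+1$ serves to control $(\psi,z,q)$ in $L^\infty$ by a global Sobolev norm, through $m>n/2$ and \eqref{small}. This is wasteful, because the error is spread along the whole layer. We do not know whether $a^\eps$ itself is bounded in $H^s$ for all $s<s_\si$ when $\si\notin\N$ and $\si\le(n+3)/4$. Estimates localized in space might lower the threshold. In large dimension, \cite{PT} shows that one cannot rely on solutions in $H^s$ with $s>n/2$.

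\begin{thebibliography}{99}

\bibitem{AC} T.~Alazard and R.~Carles, \emph{Supercritical geometric optics for nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 315--347; arXiv:0704.2488.

\bibitem{AC2} T.~Alazard and R.~Carles, \emph{Loss of regularity for supercritical nonlinear Schr\"odinger equations}, Math. Ann. \textbf{343} (2009), 397--420.

\bibitem{BM} G.~Bourdaud and Y.~Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. \textbf{97} (1991), 351--360.

\bibitem{Br} Y.~Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations \textbf{25} (2000), 737--754.

\bibitem{CH} T.~Cazenave and A.~Haraux, \emph{An introduction to semilinear evolution equations}, Oxford University Press, 1998.

\bibitem{CR} D.~Chiron and F.~Rousset, \emph{Geometric optics and boundary layers for nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{288} (2009), 503--546; arXiv:0804.1275.

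\bibitem{Ge} P.~G\'erard, \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}, S\'eminaire EDP 1992--1993, \'Ecole Polytechnique, Exp. XIII.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{The global Cauchy problem for the nonlinear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 309--327.

\bibitem{Gr} E.~Grenier, \emph{Semiclassical limit of the nonlinear Schr\"odinger equation in small time}, Proc. Amer. Math. Soc. \textbf{126} (1998), 523--530.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{LZ} F.~Lin and P.~Zhang, \emph{Semiclassical limit of the Gross--Pitaevskii equation in an exterior domain}, Arch. Ration. Mech. Anal. \textbf{179} (2005), 79--107.

\bibitem{Ma} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

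\bibitem{MUK} T.~Makino, S.~Ukai, and S.~Kawashima, \emph{Sur la solution \`a support compact de l'\'equation d'Euler compressible}, Japan J. Appl. Math. \textbf{3} (1986), 249--257.

\bibitem{PT} B.~Pineau and M.~A. Taylor, \emph{On the optimal Sobolev threshold for evolution equations with rough nonlinearities}, arXiv:2505.14966.

\bibitem{Ta} M.~E. Taylor, \emph{Partial differential equations III}, Springer, 1997.

\end{thebibliography}
\end{document}
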